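\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}

\title{Efficient estimation in partially linear single-index models\\ for longitudinal data with subject-specific links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a partially linear single-index model for longitudinal data in which every subject has its own unknown link function and its own unknown error law. Existing theory either assumes a common link or lets the number of visits per subject diverge. We show that neither is needed when the covariates are i.i.d.\ and independent of the subject effects. Two visits per subject identify the parameters. We derive the semiparametric efficiency bound for sparse, dense and unbalanced designs, and construct one estimator that attains it in all of them. There is no incidental parameter bias and no restriction on the number of subjects relative to the number of visits. The links need only one square-integrable derivative, the errors need no moments, and the covariate law needs no smoothness. When the link is in fact common, the estimator is at least as efficient as generalized estimating equations with the true covariance matrices, and more efficient unless the errors are Gaussian. Independence of links and covariates is essential. Without it, the minimax rate for $n$ subjects with $m$ visits and increasing bi-Lipschitz links is $(nm)^{-1/2}+(nm^2)^{-1/3}$.
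\end{abstract}

\section{Introduction}

Consider $n$ subjects, the $i$th of which is observed at times $t_{i1},\dots,t_{im_i}$, and the partially linear single-index model
\begin{equation}\label{common}
Y_{ij}=Z_{ij}^\top\beta+\eta(X_{ij}^\top\theta)+e_i(t_{ij}).
\end{equation}
Here $\beta\in\R^d$ and $\theta\in\R^p$ are the parameters of interest, $\eta$ is an unknown link, and the errors are correlated within subjects. For independent observations the model goes back to Carroll et al.\ (1997). Chen, Li, Liang and Wang (2015) estimated it by semiparametric generalized estimating equations (SGEE). They proved asymptotic normality both for sparse data, where the $m_i$ are bounded, and for dense data, where $\min_i m_i\to\infty$, and they left efficient estimation open.

For bounded cluster sizes, efficiency under a restriction on the conditional mean alone is well understood; see Wang, Carroll and Lin (2005), Lin and Carroll (2006), Cheng, Zhou and Huang (2014) and, for model \eqref{common}, Cai and Wang (2019). For independent observations, Ma and Zhu (2013) obtained an efficient index estimator that uses the whole conditional distribution, under smoothness conditions; see also Xu et al.\ (2026).

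These results assume that all subjects respond to the index in the same way. A more plausible model is
\begin{equation}\label{hetero}
Y_{ij}=Z_{ij}^\top\beta+\eta_i(X_{ij}^\top\theta)+\alpha_i(t_{ij})+\sigma_i(t_{ij})\varepsilon_{ij},
\end{equation}
where the link $\eta_i$, the curves $\alpha_i$ and $\sigma_i$, and the density of the noise $\varepsilon_{ij}$ all belong to subject $i$. Heterogeneous links were studied by Chen, Gao and Li (2013), whose theory requires both the number of subjects and the number of visits to diverge. Lian, Qiao and Zhang (2021) also rely on long individual series. The difficulty is an infinite-dimensional version of the incidental parameter problem of Neyman and Scott (1948). Even with scalar subject effects, fitting each effect creates a bias that matters unless the number of visits grows fast enough (Hahn and Newey, 2004). With a few visits, an individual link cannot be estimated at all.

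In this paper we determine how well $(\beta,\theta)$ can be estimated in \eqref{hetero}, and in a larger nonadditive model, for all cluster sizes. As in Kiefer and Wolfowitz (1956), the subject effects are drawn from an unspecified law. As in Assumption 2 of Chen et al.\ (2015), the covariates are i.i.d.\ and independent of the errors; we take them to be independent of the links too. Write $N=\sum_i m_i$. The results are as follows.
\begin{enumerate}
\item Two visits per subject give root-$N$ estimation, even when a single visit carries no information on $\theta$.
\item The efficient information is $\sum_i m_iI_{m_i}$ for an increasing sequence of matrices $I_m$. One estimator attains this bound whenever no subject dominates the sample.
\item As $m\to\infty$, however slowly, $I_m$ reaches the information that would be available if the subject effects were observed. In model \eqref{common} the estimator is never worse than SGEE with the true covariance matrices.
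\item If the links may depend on the covariates, root-$N$ estimation can fail. For increasing bi-Lipschitz links we find the minimax rate, which has a phase transition at $m\asymp n$.
\end{enumerate}
To our knowledge these are the first root-$N$ and efficiency results for subject-specific nonparametric links with a bounded number of visits.

The method never estimates a link. It pools the visits of all subjects in very narrow cells of the index and centers the covariates within cells. Any function of the residuals and index values then gives a valid estimating equation, whatever the links are. We learn the best such function from the data and let it use other visits of the same subject.

Several ingredients have earlier sources. Centering at $\E[X\mid X^\top\theta]$ is the device of Ma and Zhu (2012, 2013), and centering among close neighbors is related to differencing (Yatchew, 1997). The one-step update with an estimated score and a discretized initial value follows Le Cam, Stone (1975) and Bickel (1982). We estimate the score by a form of denoising score matching (Hyv\"arinen, 2005; Vincent, 2011); Feng et al.\ (2024) used score matching in linear regression. Lemma~\ref{lan} adapts the information-loss argument of Le Cam and Yang (1988).

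The paper proceeds as follows. Section~\ref{method} defines the model and the estimator. Section~\ref{theory} gives the efficiency theory. Section~\ref{fixed} treats links that depend on the covariates, and Section~\ref{conclusion} concludes. The assumptions are collected in Appendix~\ref{conditions} and the proofs in Appendix~\ref{proofs}.

\section{Estimation methodology}\label{method}

Let $p\ge2$ and $d\ge0$. We normalize $\theta=(1,\vt^\top)^\top$ and let $\xi=(\beta^\top,\vt^\top)^\top$ range over a compact box $\Xi\subset\R^q$, where $q=d+p-1$. The true value is $\xi_0$. Put
\[
W_{ij}=(Z_{ij},X_{ij}),\qquad U_{ij}=X_{ij}^\top\theta_0,\qquad R_{ij}=Y_{ij}-Z_{ij}^\top\beta_0,\qquad O_{ij}=(t_{ij},R_{ij},U_{ij}).
\]
We call $O_{ij}$ the \emph{record} of a visit. Each subject has an unobserved type $\omega_i$. Our model is that, given all types, times and covariates,
\begin{equation}\label{model}
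\text{the $R_{ij}$ are independent, with densities } p_{\omega_i}(r\mid U_{ij},t_{ij}).
\end{equation}
Neither the kernel $p$ nor the law $\Pi$ of the types is known. Model \eqref{hetero} is a special case, and there the random curve $\alpha_i$ may have any law. Model \eqref{model} also allows random effects inside the link, and noise whose shape depends on the index.

Let $X_{ij}^-$ be $X_{ij}$ without its first coordinate, and define the $q\times2$ matrix
\[
D_{ij}=\begin{pmatrix}-Z_{ij}&0\\0&X_{ij}^-\end{pmatrix}.
\]
The estimator uses the tuning constants
\[
\nu=N/\max_i m_i,\qquad h=N^{-2/3},\qquad L=\lceil\log\nu\rceil,\qquad \lambda=h\lceil 1/(hL)\rceil .
\]
Cut the line into cells $[kh,(k+1)h)$, and let $[u]$ be the midpoint of the cell containing $u$. For a candidate $\xi$ define the binned records
\[
O_{ij}^\xi=\bigl(t_{ij},\,Y_{ij}-Z_{ij}^\top\beta,\,[X_{ij}^\top\theta]\bigr).
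\]
For an array $a=(a_{ij})$, let $(M_\theta a)_{ij}$ be $a_{ij}$ minus the average of $a$ over all visits, of all subjects, that share the cell of $X_{ij}^\top\theta$. Visit numbers are read cyclically within each subject.

\medskip\noindent\textbf{Step 1: initial estimator.}
Let $(a_l,\phi_l)$, $l\ge1$, enumerate all pairs of functions each of which is the sine or cosine of a linear form with rational coefficients in the arguments shown below. Put
\begin{equation}\label{G}
G_l(\xi)=\frac1N\sum_{i:\,m_i\ge2}\ \sum_{j=1}^{m_i}\bigl(M_\theta a_l(W)\bigr)_{ij}\;\phi_l\bigl(O_{ij}^\xi,\,t_{i,j+1},Y_{i,j+1},W_{i,j+1}\bigr).
\end{equation}
Let $\widetilde\xi$ minimize $\max_{l\le L}|G_l(\xi)|/l$ over the grid $\Xi\cap N^{-1/2}\mathbb Z^q$.

\medskip\noindent\textbf{Step 2: score estimation.}
A \emph{filter} of order $k$ is a tuple $\psi=(\psi_1,\dots,\psi_k)$, where $\psi_{k'}$ is a bounded, uniformly continuous function of $k'$ records. Its value at visit $(i,j)$ is
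\[
\psi_{ij}=\psi_{k'}\bigl(O^\xi_{ij},O^\xi_{i,j+1},\dots,O^\xi_{i,j+k'-1}\bigr),\qquad k'=k\wedge m_i .
\]
Fix a sequence of filters whose $l$th member is bounded by $l$. We require that, for every $k$, its members of order $k$ uniformly approximate every $k$-tuple of continuous, compactly supported functions. Piecewise multilinear functions on dyadic grids with rational values will do, with zero filters inserted to respect the bound.

Take $\xi=\widetilde\xi$ and draw independent random signs $\zeta_{ij}$. Let $\psi_{ij}^{r}$ be the value of $\psi_{ij}$ after $\lambda\zeta_{ij}$ is added to the residual in its first record. Let $\psi_{ij}^{u}$ be its value after $\lambda\zeta_{ij}$ is added to the index in its first record. Put
\[
T_{ij}^r=\zeta_{ij}/\lambda,\qquad T_{ij}^u=(\zeta_{ij}-\bar\zeta_{ij})/\lambda,
\]
where $\bar\zeta_{ij}$ is the average of the signs over all visits with the same shifted index $[X_{ij}^\top\widetilde\theta]+\lambda\zeta_{ij}$. Separately for $c=r$ and $c=u$, choose among the first $L$ filters the one that minimizes
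\begin{equation}\label{LS}
\sum_{i,j}(\psi_{ij}^c+T_{ij}^c)^2 .
\end{equation}
Let $\widehat s_{ij}\in\R^2$ consist of the two fitted values $\psi_{ij}^r$ and $\psi_{ij}^u$.

\medskip\noindent\textbf{Step 3: one-step update.}
With $\widehat A_{ij}=(M_{\widetilde\theta}D)_{ij}$ and $v^{\otimes2}=vv^\top$, define
\begin{equation}\label{onestep}
\widehat I=\frac1N\sum_{i,j}(\widehat A_{ij}\widehat s_{ij})^{\otimes2},\qquad
\widehat\xi=\widetilde\xi+\widehat I^{-1}\frac1N\sum_{i,j}\widehat A_{ij}\widehat s_{ij}.
\end{equation}
If $\widehat I$ is singular, set $\widehat\xi=\widetilde\xi$.

\section{Theoretical properties}\label{theory}

Let $s_{ij}=(s_{r,ij},s_{u,ij})^\top$ be the gradient of $\log p_{\omega_i}(r\mid u,t_{ij})$ in $(r,u)$ at $(R_{ij},U_{ij})$. Define
\[
s_{ij}^{(m)}=\E[s_{ij}\mid O_{i1},\dots,O_{im}],\qquad A_{ij}=D_{ij}-\E[D_{ij}\mid U_{ij}].
\]
Thus $s_{ij}^{(m)}$ is a score of the joint density of $m$ visits after the type has been integrated out. Put
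\begin{gather*}
I_m=\E\bigl(A_{11}s_{11}^{(m)}\bigr)^{\otimes2},\qquad I_\infty=\E(A_{11}s_{11})^{\otimes2},\\
\bar I_N=\frac1N\sum_im_iI_{m_i},\qquad \Delta_N=\frac1{\sqrt N}\sum_{i,j}A_{ij}s_{ij}^{(m_i)}.
\end{gather*}
For a pair $\rho=(\rho_Z,\rho_X)$ of smooth, compactly supported functions with values in $\R^d$ and $\R^{p-1}$, let $P_\xi^\rho$ be the law of the data with parameter $\xi$ and kernel
\begin{equation}\label{submodel}
p_\omega\bigl(r+(\beta-\beta_0)^\top\rho_Z(u)\,\big|\,u-(\vt-\vt_0)^\top\rho_X(u),\,t\bigr).
\end{equation}
Each of these submodels passes through the true law $P$ at $\xi=\xi_0$. We first give the efficiency bound.

\begin{theorem}\label{bound}
Suppose that Assumptions~\ref{sampling}--\ref{sizes} in Appendix~\ref{conditions} hold.
\begin{enumerate}
\item[(i)] The matrix $I_2$ is positive definite, and $I_m$ increases to $I_\infty$.
\item[(ii)] Suppose that $\bar I_N\to\bar I$, as always happens along subsequences. For any estimators $\xi_N^*$ and any bounded, continuous, symmetric and quasi-convex loss $\ell$,
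\[
\sup_\rho\ \lim_{M\to\infty}\ \liminf_{N\to\infty}\ \sup_{|\xi-\xi_0|\le M/\sqrt N}\E_\xi^\rho\,\ell\bigl(\sqrt N(\xi_N^*-\xi)\bigr)\ \ge\ \E\,\ell\bigl(\mathrm N(0,\bar I^{-1})\bigr).
\]
\end{enumerate}
\end{theorem}

Our main result is that the estimator of Section~\ref{method} attains this bound.

\begin{theorem}\label{main}
Suppose that Assumptions~\ref{sampling}--\ref{sizes} hold. Then
\[
\sqrt N(\widehat\xi-\xi_0)=\bar I_N^{-1}\Delta_N+o_P(1),\qquad \widehat I-\bar I_N=o_P(1).
\]
Moreover, for every $\rho$ and every sequence $\xi_N=\xi_0+O(N^{-1/2})$, including $\xi_N=\xi_0$,
\[
(N\widehat I)^{1/2}(\widehat\xi-\xi_N)\stackrel{d}{\longrightarrow}\mathrm N(0,\mathrm{Id}_q)\qquad\text{under }P^\rho_{\xi_N}.
\]
In particular, $\widehat\xi$ gives equality in Theorem~\ref{bound}(ii).
\end{theorem}

\begin{remark}
For balanced data the only requirements on the sample sizes are $n\to\infty$ and $m\ge2$. The number $m$ may be fixed or may grow at any speed. The same Wald regions are valid in every case, so the user need not classify the data as sparse or dense. If $\min_im_i\to\infty$, then $\bar I_N\to I_\infty$, which is the information in the least favorable submodel when the types are observed. Individual links and error laws then cost nothing to first order, even if $m=\log\log n$.
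\end{remark}

\begin{remark}
One visit is not enough in general. In \eqref{hetero} let $\eta_i(u)=\sin(u+\varphi_i)$, with $\varphi_i$ uniform on $[0,2\pi]$ and independent of the errors. The law of a single visit does not involve $\theta$, and the marginal mean function carries no information on it. Theorem~\ref{main} nevertheless gives an efficient root-$n$ estimator from two visits per subject.
\end{remark}

\begin{remark}
If $d=0$, the derivative in $r$ is never used. The proofs then hold with Lebesgue measure in $r$ replaced by any $\sigma$-finite measure, which covers binary and count responses.
\end{remark}

We now specialize to model \eqref{hetero}. Let $\mathcal J_i$ be the Fisher information for location of the noise density of subject $i$, and put
\[
\Lambda_{ij}=\begin{pmatrix}Z_{ij}-\E[Z_{ij}\mid U_{ij}]\\ \eta_i'(U_{ij})\bigl(X_{ij}^--\E[X_{ij}^-\mid U_{ij}]\bigr)\end{pmatrix}.
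\]

\begin{corollary}\label{additive}
In model \eqref{hetero}, suppose that Assumptions~\ref{sampling}, \ref{covariates} and~\ref{sizes} hold. Suppose that $\eta_1$ is locally absolutely continuous, that it is nonconstant on the support of $U_{11}$ with positive probability, and that
\[
\E\Bigl[\mathcal J_1\sigma_1^{-2}(t_{11})\Bigl(1+\int_{-c}^c\eta_1'(u)^2\,du\Bigr)\Bigr]<\infty\qquad\text{for every }c>0.
\]
Then Theorems~\ref{bound} and~\ref{main} apply, and $I_\infty=\E[\mathcal J_1\sigma_1^{-2}(t_{11})\Lambda_{11}^{\otimes2}]$.

Suppose also that the link is common, and that the errors of $m$ visits have a finite covariance matrix $\Sigma_m$ given the times. Then
\begin{equation}\label{gee}
I_m\succeq\E\bigl[(\Sigma_m^{-1})_{11}\bigr]\,\E\Lambda_{11}^{\otimes2},
\end{equation}
with equality if and only if the errors are jointly Gaussian given the times.
\end{corollary}

\begin{remark}
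In our parametrization, the right side of \eqref{gee} is the information per visit of the SGEE estimator of Chen et al.\ (2015) with the true inverse covariance matrices as weights. In model \eqref{common}, the submodels \eqref{submodel} change only $\xi$ and the common link. Hence Theorem~\ref{bound} also binds a statistician who knows that the link is common and knows the law of the error process. The estimator $\widehat\xi$ knows neither and still attains the bound.
\end{remark}

\section{Links that depend on the covariates}\label{fixed}

Theorem~\ref{main} treats the links as random effects. We now treat them as fixed effects, with an unrestricted relation to the covariates. Let $d=0$, $m_i=m\ge2$ and
\begin{equation}\label{FE}
Y_{ij}=\eta_i(X_{ij}^\top\theta)+\varepsilon_{ij},\qquad \frac12\le\frac{\eta_i(u)-\eta_i(u')}{u-u'}\le\frac32\quad(u\ne u').
\end{equation}
The $\varepsilon_{ij}$ are i.i.d.\ standard normal and independent of the covariates. Each $\eta_i$ may be chosen as any measurable function of the covariates. The suprema below are over $\vt\in\Xi$ and all such choices.

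\begin{theorem}\label{minimax}
Let the $X_{ij}$ be i.i.d.\ with a bounded, compactly supported density that is bounded away from zero on some ball. Put
\[
r_{n,m}=(nm)^{-1/2}+(nm^2)^{-1/3}.
\]
In model \eqref{FE}, along any sequence with $N=nm\to\infty$, there is a constant $c>0$ such that
\[
\liminf_N\ \inf_{\vt^*}\ \sup\ \Pr(|\vt^*-\vt|\ge c\,r_{n,m})\ge\tfrac14 ,
\]
and there is an estimator $\check\vt$ such that
\[
\lim_{M\to\infty}\ \limsup_N\ \sup\ \Pr(|\check\vt-\vt|\ge M\,r_{n,m})=0 .
\]
\end{theorem}

\begin{remark}
With fixed effects, the rate is $n^{-1/3}$ for bounded $m$, and root-$N$ estimation is possible if and only if $n=O(m)$. If links from the same class are drawn independently of the covariates, Theorem~\ref{main} gives the rate $N^{-1/2}$ for every $m\ge2$. The gap between sparse and dense data is thus caused by dependence between links and covariates. Heterogeneity alone does not produce it.
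\end{remark}

\section{Conclusions and discussions}\label{conclusion}

We have found and attained the efficiency bound for $(\beta,\theta)$ when every subject has its own link and error law. The bound depends on the cluster sizes only through the increasing sequence $I_m$, and the estimator needs no working covariance matrix.

The main restriction is that the covariates are independent across visits and independent of the types. The mean-based theory for sparse data cited in the Introduction allows dependence among the covariates of a subject. Ours does not, and Theorem~\ref{minimax} shows that unrestricted dependence on the types changes the rate. The bound for serially dependent covariates that remain independent of the types is an open problem. Also, Theorem~\ref{main} is a first-order result, and its grid search and slowly growing dictionary were chosen for the proof. We have not studied finite-sample performance.

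\appendix
\section{Regularity conditions}\label{conditions}

\begin{assumption}\label{sampling}
The types $\omega_i$ are i.i.d.\ with law $\Pi$ on a standard Borel space. The times $t_{ij}$ are i.i.d.\ with law $F_T$ on a bounded interval. The covariates $W_{ij}$ are i.i.d. These three families are independent, and \eqref{model} holds with a jointly measurable kernel.
\end{assumption}

\begin{assumption}\label{covariates}
The vector $W_{11}$ is bounded. The vector $X_{11}$ has a bounded Lebesgue density that is positive on a connected open set $\mathcal X$ and zero elsewhere. The matrix $\E\Var(Z_{11}\mid X_{11})$ is positive definite, and $\xi_0$ is an interior point of $\Xi$.
\end{assumption}

\begin{assumption}\label{fisher}
The function $g_\omega(r,u,t)=p_\omega(r\mid u,t)^{1/2}$ has a weak gradient $\nabla g_\omega$ in $(r,u)$, and
\[
\E\int_{-c}^c\int_\R|\nabla g_{\omega_1}(r,u,t_{11})|^2\,dr\,du<\infty\qquad\text{for every }c>0.
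\]
Moreover $P(s_{u,11}\ne0)>0$, where $s=2\nabla g/g$.
\end{assumption}

\begin{assumption}\label{sizes}
The $m_i$ are deterministic, $\max_im_i/N\to0$, and $\liminf N^{-1}\sum_{i:\,m_i\ge2}m_i>0$.
\end{assumption}

\begin{remark}
The first part of Assumption~\ref{fisher} asks for finite Fisher information. In \eqref{common} it requires a measurement-error component, and it excludes errors with continuous paths observed without noise. Its second part is necessary: if it fails, the response does not depend on the index and $\theta$ is not identified. We assume no smoothness of the index density or of $\E[W\mid U]$, and the index density need not be bounded below. We use the version of $g_\omega$ for which $u\mapsto g_\omega(\cdot,u,t)$ is continuous in $L^2(dr)$.
\end{remark}

\section{Proofs of the main results}\label{proofs}

We drop the subject index when only one subject is involved. Constants $c,C>0$ do not depend on $N$ or $\omega$. Choose $c_0$ so that every index value used below lies in $[-c_0,c_0]$, and put
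\[
K_\omega^2=\int\int_{-c_0}^{c_0}\int_\R|\nabla g_\omega|^2\,dr\,du\,F_T(dt),\qquad\text{so that }\E K_\omega^2<\infty .
\]
The densities of $X^\top\theta$ are bounded uniformly over $\Xi$. The density $f$ of $U$ is positive almost everywhere on an open interval $\mathcal U$ and zero outside it. We have $\nabla g=sg/2$ almost everywhere, $\E[s\mid W,t,\omega]=0$ and $\E[|s|^2\mid\omega]\le CK_\omega^2$. Since $\sum_i(m_i/N)^2\le1/\nu\to0$, truncation gives
\begin{equation}\label{lln}
\sum_i\frac{m_i}N(V_i-\E V_i)\to0\quad\text{in }L^1
\end{equation}
for every uniformly integrable array of independent variables $V_i$.

\subsection{Proof of Theorem~\ref{bound}}

\begin{lemma}\label{pair}
The conditional law of $(t_1,R_1,t_2,R_2)$ given $(U_1,U_2)=(u,u')$ depends on $u$.
\end{lemma}

\begin{proof}
Suppose that it does not. For bounded $F$ put $\chi_\omega(u)=\E[F(t,R)\mid U=u,\omega]$. The function $\E[\chi_\omega(u)\chi_\omega(u')]$ is continuous, symmetric and free of $u$, so it is constant on $\mathcal U^2$. Hence $\E\{\chi_\omega(u)-\chi_\omega(u')\}^2=0$. Use a countable determining class of functions $F$ and rational $u,u'$. It follows that almost surely $p_\omega$ is free of $u\in\mathcal U$. Then $s_u=0$, contrary to Assumption~\ref{fisher}.
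\end{proof}

\noindent\emph{Proof of part (i).}
Given $U_1$, the vector $W_1$ is independent of the type and of all records. Hence $A_1s_1^{(m)}=\E[A_1s_1\mid W_1,O_1,\dots,O_m]$ is a martingale in $m$, and $I_m$ increases. By the strong law, $O_2,O_3,\dots$ determine the law of a record given $\omega$. That law determines the score function up to its own null sets. So $s_1$ is almost surely a function of $O_1,O_2,\dots$, and martingale convergence gives
\begin{equation}\label{mart}
\E|s_1^{(m)}-s_1|^2\to0 .
\end{equation}
Thus $I_m\to I_\infty$.

Suppose that $v^\top A_1s_1^{(2)}=0$ almost surely, where $v=(v_1,v_2)\in\R^d\times\R^{p-1}$. Its variance given $(X_1,O_1,O_2)$ is $(s_{r,1}^{(2)})^2\Var(v_1^\top Z_1\mid X_1)$. The location score of a probability density cannot vanish identically, so $\E[(s_{r,1}^{(2)})^2\mid X_1]>0$ almost surely. Assumption~\ref{covariates} gives $v_1=0$. If $v_2\ne0$, then $\Var(v_2^\top X_1^-\mid U_1)>0$ almost surely, because $X_1$ has a density. This forces $s_{u,1}^{(2)}=0$. The density of two visits then has zero derivative in $u_1$, contrary to Lemma~\ref{pair}. Hence $I_2$ is positive definite.\qed

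\medskip
It follows that the eigenvalues of $\bar I_N$ stay bounded away from zero and infinity. For part (ii) we need two lemmas. Let $\|\cdot\|_\omega$ be the $L^2$ norm, for fixed $\omega$, with respect to $dy$ and the law of $(W,t)$. Let $g^\xi$ be the square root of the density of $Y$ given $(W,t,\omega)$ under $P_\xi^\rho$, and put $g^0=g^{\xi_0}$. Let $B$ be the matrix $D$ with $Z-\rho_Z(U)$ and $X^--\rho_X(U)$ in place of $Z$ and $X^-$.

\begin{lemma}\label{dqm}
For almost every $\omega$, as $\xi\to\xi_0$,
\[
\|g^\xi-g^0\|_\omega\le CK_\omega|\xi-\xi_0|,\qquad
\bigl\|g^\xi-g^0-\tfrac12(\xi-\xi_0)^\top Bs\,g^0\bigr\|_\omega=o(|\xi-\xi_0|).
\]
If $\rho=0$, the first bound holds on all of $\Xi$, and $\bar g^\xi=g_\omega(y-z^\top\beta,[x^\top\theta],t)$ satisfies $\|\bar g^\xi-g^\xi\|_\omega\le CK_\omega h$.
\end{lemma}

\begin{proof}
Along the segment from $\xi_0$ to $\xi$, the arguments of $g_\omega$ move at bounded speed. The first argument is a translate of $y$, and the second has a uniformly bounded density. Integrating $\nabla g_\omega$ along the segment gives the first bound. Consequently the remainder in the second statement, divided by $|\xi-\xi_0|$, is a uniformly bounded linear function of $g_\omega$ in the Sobolev norm. It tends to zero for functions that are smooth and compactly supported in $(r,u)$ and simple in $t$. These are dense, so it tends to zero for $g_\omega$. The last bound follows by integrating $\partial_ug_\omega$ within each cell.
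\end{proof}

Put $\Delta_N^\rho=N^{-1/2}\sum_{i,j}B_{ij}s_{ij}^{(m_i)}$ and $I_N^\rho=\Var\Delta_N^\rho$.

\begin{lemma}\label{lan}
Let $\xi_N=\xi_0+v_N/\sqrt N$ with $v_N$ bounded. Let $Q_N$ be $P_{\xi_N}^\rho$ or, if $\rho=0$, the law with root density $\bar g^{\xi_N}$ in place of $g^{\xi_N}$. Then the likelihood ratio of the observed data satisfies
\[
\log\frac{dQ_N}{dP}=v_N^\top\Delta_N^\rho-\tfrac12v_N^\top I_N^\rho v_N+o_P(1).
\]
The vector $(\Delta_N,\Delta_N^\rho)$ satisfies Lindeberg's condition. In particular, $Q_N$ and $P$ are mutually contiguous.
\end{lemma}

\begin{proof}
Consider a subject with $m\le N/\nu$ visits. Put $\tau=(m/N)^{1/2}$ and $H_m=m^{-1/2}\sum_jB_js_j$. The summands are centered and i.i.d.\ given $\omega$. Split each into a bounded centered part and a centered part with small second moment. The normalized sum of the bounded parts has bounded fourth moments. Hence the variables $|H_m|^2$, $m\ge1$, are uniformly integrable, and so are the squares of their conditional expectations. The subject contributes $\tau\E[H_m\mid\text{data}]$ to $\Delta_N^\rho$. The same argument applies with $A$ in place of $B$. Since $\tau^2\le1/\nu$, Lindeberg's condition follows.

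Let $g_N$ be the root density under $Q_N$, and put $\kappa=\|g_N-g^0\|_\omega\le CK_\omega/\sqrt N$. Let $V_j$ be the value of $g_N/g^0-1$ at visit $j$, and put $V=\prod_j(1+V_j)$. Given $\omega$, the $V_j$ are i.i.d.\ with mean $-\kappa^2/2$ and second moment at most $\kappa^2$. Fix $\omega$, so that $m\kappa^2=O(\tau^2)\to0$. Expanding the product into orthogonal terms gives $V=1+\sum_jV_j+O_{L^2}(m\kappa^2)$. By Lemma~\ref{dqm} and $h=o(N^{-1/2})$, we have $\sum_jV_j=\tau v_N^\top H_m/2+o_{L^2}(\tau)$. Also $\E[(V-1)^2\mid\omega]\le m\kappa^2\le CK_\omega^2\tau^2$, by subadditivity of squared Hellinger distance. Dominated convergence over $\omega$ now gives
\[
V=1+\tfrac12\tau v_N^\top H_m+\tau e,\qquad \E e^2\to0\ \text{ uniformly in }m.
\]
The expected mass of $g_N^2$ on $\{g^0=0\}$ is $o(1/N)$, again by Lemma~\ref{dqm}. So $1-\E V^2=o(\tau^2)$, and $dQ_N/dP=\prod_i\bar V_i^2+o_P(1)$, where $\bar V=\E[V^2\mid\text{data}]^{1/2}$.

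Squaring the expansion of $V$ shows that
\[
(\bar V-1)/\tau-\tfrac12v_N^\top\E[H_m\mid\text{data}]\to0
\]
in probability, uniformly in $m$. The triangle inequality gives $(\bar V-1)^2\le\E[(V-1)^2\mid\text{data}]$. Hence the squares are uniformly integrable, and the convergence holds in $L^2$. It follows that $\max_i|\bar V_i-1|=o_P(1)$ and, by \eqref{lln}, that $\sum_i(\bar V_i-1)^2=v_N^\top I_N^\rho v_N/4+o_P(1)$. The identity $2\E(\bar V-1)=-\E(\bar V-1)^2-(1-\E V^2)$ gives
\[
2\sum_i(\bar V_i-1)=v_N^\top\Delta_N^\rho-v_N^\top I_N^\rho v_N/4+o_P(1).
\]
Expanding $2\sum_i\log\bar V_i$ to second order proves the formula. Contiguity follows from Le Cam's first lemma along subsequences.
\end{proof}

\noindent\emph{Proof of part (ii).}
The matrix $B-A$ is a function of $U$. So $\Delta_N^\rho-\Delta_N$ is a function of the records. Given the records, the $A_{ij}$ are independent and centered. Together with Jensen's inequality this gives
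\begin{equation}\label{cov}
\Var\Delta_N=\operatorname{Cov}(\Delta_N,\Delta_N^\rho)=\bar I_N,\qquad
0\preceq I_N^\rho-\bar I_N\preceq\Omega_\rho:=\E\{(B-A)s\}^{\otimes2}.
\end{equation}
We use the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). It states that, under local asymptotic normality with nonsingular information $I$, the supremum over finite sets of local parameters of the limiting maximal risk is at least $\E\ell(\mathrm N(0,I^{-1}))$.

Fix $\rho$, and let $\mathcal R$ be the value of $\lim_M\liminf_N\sup$ in the theorem. Choose $N_k\to\infty$ such that the maximal risk over $|\xi-\xi_0|\le k/\sqrt{N_k}$ is at most $\mathcal R+1/k$. Pass to a subsequence along which $I_N^\rho$ converges. Lemma~\ref{lan}, \eqref{cov} and Anderson's lemma give $\mathcal R\ge\E\ell(\mathrm N(0,(\bar I+\Omega_\rho)^{-1}))$. Finally let $\rho$ converge boundedly and almost everywhere on $\mathcal U$ to $(\E[Z\mid U=u],\E[X^-\mid U=u])$. Then $\Omega_\rho\to0$.\qed

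\subsection{Proof of Theorem~\ref{main}}

In this subsection $\rho=0$ until the last paragraph. We first compute the means of binned estimating functions, then treat Steps 1, 2 and 3 in turn.

Let $a(W)$ be bounded, and put $\bar a_\theta=\E[a(W_1)\mid[X_1^\top\theta]]$. Let $\phi^\xi$ be a bounded continuous function of $O_1^\xi$ and of $(O_j^\xi,Y_j,W_j)$, $2\le j\le k$. Let $\pi_N\in[0,1]$ be a function of $\theta$ and of the cell of $X_1^\top\theta$, with $\sup_\theta\E(1-\pi_N)\to0$. Define
\[
\gamma_N(\xi,\omega)=\E\bigl[(a(W_1)-\bar a_\theta)\,\pi_N\,\phi^\xi\mid\omega\bigr].
\]
Let $\gamma(\xi,\omega)$ be the same expression with no binning and with $\pi_N=1$. With $\phi$ evaluated at the true records, put
\[
J(\omega)=\E\bigl[(a(W_1)-\E[a(W_1)\mid U_1])\,\phi\,(D_1s_1)^\top\mid\omega\bigr].
\]

\begin{lemma}\label{means}
If $\theta_N\to\theta$, then $\bar a_{\theta_N}\to\E[a(W_1)\mid X_1^\top\theta]$ in $L^2$. We have
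\[
|\gamma_N(\xi,\omega)|\le CK_\omega(|\xi-\xi_0|+h),
\]
where $C$ depends on $a$ and $\phi$ only through their bounds. The function $\E\gamma(\cdot,\omega)$ is continuous. For any set $\mathcal S$ of subjects, put $w_N=\sum_{i\in\mathcal S}m_i/N$ and $\Gamma_N(\xi)=\sum_{i\in\mathcal S}(m_i/N)\gamma_N(\xi,\omega_i)$. Then
\begin{gather}
\sup_{\xi\in\Xi}|\Gamma_N(\xi)-w_N\E\gamma(\xi,\omega)|=o_P(1),\label{global}\\
\lim_{\delta\to0}\limsup_N\ \E\sup_{|\xi-\xi_0|\le\delta}\frac{|\Gamma_N(\xi)+w_N\E J(\omega)(\xi-\xi_0)|}{|\xi-\xi_0|+N^{-1/2}}=0.\label{local}
\end{gather}
\end{lemma}

\begin{proof}
Let $f_\theta$ be the density of $X^\top\theta$, and let $f_\theta^a(u)=f_\theta(u)\E[a\mid X^\top\theta=u]$. Both are projections of fixed functions in $L^1(\R^p)$. Approximating these by continuous, compactly supported functions shows that $f_\theta$ and $f_\theta^a$ are $L^1$-continuous in $\theta$. So the cell averages of $f_{\theta_N}$ and $f^a_{\theta_N}$ converge in $L^1$ to $f_\theta$ and $f_\theta^a$. For bounded continuous $b$ this gives
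\[
\E\bigl|\bar a_{\theta_N}-b([X^\top\theta_N])\bigr|\to\int|f_\theta^a-bf_\theta|=\E\bigl|\E[a\mid X^\top\theta]-b(X^\top\theta)\bigr| .
\]
The right side can be made arbitrarily small, which proves the first claim.

By bounded convergence, $\gamma_N(\xi_N,\omega)\to\gamma(\xi,\omega)$ whenever $\xi_N\to\xi$. Hence $\gamma(\cdot,\omega)$ is continuous and the convergence is uniform on $\Xi$. Dominated convergence over $\omega$, a finite net of $\Xi$ and \eqref{lln} give \eqref{global}.

Now replace the conditional density of $Y_1$ by $(\bar g^\xi)^2$, leaving the other visits unchanged. Given its cell and $\omega$, the vector $W_1$ becomes independent of $O_1^\xi$ and of the other visits. The expectation defining $\gamma_N$ then vanishes. Therefore
\[
\gamma_N(\xi,\omega)=\int\Phi_N\,\{(g^0)^2-(\bar g^\xi)^2\},\qquad \Phi_N=(a-\bar a_\theta)\,\pi_N\,\E[\phi^\xi\mid\text{visit }1,\omega],
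\]
where the integral is over $dy$ and the law of $(W,t)$. Lemma~\ref{dqm} gives the stated bound. If $\xi_N\to\xi_0$, it also gives
\[
(\bar g^{\xi_N})^2-(g^0)^2=(\xi_N-\xi_0)^\top Ds\,(g^0)^2+o_{L^1}(|\xi_N-\xi_0|+N^{-1/2}),
\]
while $\Phi_N$ converges boundedly in probability. Thus
\[
\gamma_N(\xi_N,\omega)=-J(\omega)(\xi_N-\xi_0)+o(|\xi_N-\xi_0|+N^{-1/2})
\]
for almost every $\omega$ and every such sequence. Dominated convergence, with envelope $CK_\omega$, and \eqref{lln} give \eqref{local}.
\end{proof}

\begin{lemma}\label{pilot}
$\widetilde\xi-\xi_0=O_P(N^{-1/2})$.
\end{lemma}

\begin{proof}
\emph{Concentration.} Set $\phi_l=0$ for subjects with one visit. Then $NG_l$ equals $\sum a_l\phi_l$ minus the sum over cells of $(\sum a_l)(\sum\phi_l)/(\text{cell count})$. Changing one visit alters one value of $a_l$ and at most two values of $\phi_l$, and moves one point between cells. It therefore changes $NG_l$ by at most $C$. Given the types the visits are independent, so McDiarmid's (1989) bounded differences inequality gives, for all $l$ and $\xi$,
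\begin{equation}\label{mcd}
P\bigl(\sqrt N\,|G_l(\xi)-\E[G_l(\xi)\mid\text{types}]|>x\bigm|\text{types}\bigr)\le2e^{-cx^2}.
\end{equation}

\emph{Means.} Consider term $(i,j)$ of \eqref{G}, and let its cell $b$ have probability $p_b$. Let $N'$ count the visits in $b$ other than $(i,j)$ and $(i,j+1)$. It is binomial with parameters $N-2$ and $p_b$, so $\E(N'+1)^{-1}\le\{(N-1)p_b\}^{-1}$. If visit $j+1$ is not in $b$, the conditional mean of $(M_\theta a_l)_{ij}$ given the two visits is $(a_l(W_{ij})-\bar a_{l,\theta})\pi_N$, where $\pi_N=\E[N'/(N'+1)]$. If it is in $b$, this formula is in error by at most $C\E(N'+1)^{-1}$. That case contributes at most $C\sum_bp_b^2/\{(N-1)p_b\}=O(1/N)$. Also $\E(1-\pi_N)\le C/(Nh)\to0$. Hence, uniformly in $l$ and $\xi$,
\[
\E[G_l(\xi)\mid\text{types}]=\Gamma_{N,l}(\xi)+O(1/N),
\]
where $\Gamma_{N,l}$ is as in Lemma~\ref{means} with $\mathcal S=\{i:m_i\ge2\}$.

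\emph{Global identification.} Suppose that $\E\gamma_l(\xi,\omega)=0$ for all $l$. Trigonometric polynomials with rational frequencies are dense in $L^2$ of any finite measure. So, given $X_1^\top\theta$, the vector $W_1$ is independent of $(t_1,Y_1-Z_1^\top\beta,t_2,Y_2,W_2)$. In particular, given $X_1$, each of $R_1$ and $R_1+Z_1^\top(\beta_0-\beta)$ is independent of $Z_1$. No probability law is invariant under a nonzero shift. Hence $Z_1^\top(\beta-\beta_0)$ is a function of $X_1$, and $\beta=\beta_0$.

If $\theta\ne\theta_0$, these two vectors are linearly independent. The law of $(t_1,R_1,O_2)$ given $X_1=x$ is almost everywhere a function of $x^\top\theta$, and also a function of $x^\top\theta_0$. By Fubini's theorem it is locally constant on $\mathcal X$, and hence constant. This contradicts Lemma~\ref{pair}. So $\xi=\xi_0$.

\emph{Local identification.} Suppose that $\E J_l(\omega)v=0$ for all $l$. By density, the identity extends to bounded $a$ and square-integrable $\phi$. Take for $a$ the entries of $D$ and for $\phi$ the entries of $s_1^{(2)}$. This gives
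\[
0=\E[(v^\top A_1s_1^{(2)})(v^\top D_1s_1)]=v^\top I_2v,
\]
so $v=0$.

\emph{Conclusion.} Fix $\epsilon>0$. Near $\xi_0$, use local identification and \eqref{local}. Elsewhere, use global identification, compactness and \eqref{global}. Since $\liminf w_N>0$, there are $L_0$ and $c_1>0$ such that, for large $N$ and with probability at least $1-\epsilon$,
\[
\max_{l\le L_0}|\Gamma_{N,l}(\xi)|\ge c_1|\xi-\xi_0|-N^{-1/2}\qquad\text{for all }\xi\in\Xi.
\]
Work on this event, which depends only on the types. Consider a grid point with $\sqrt N|\xi-\xi_0|=x$. By \eqref{mcd}, the criterion of Step 1 is at least $(c_1x/2-2)/(L_0\sqrt N)$ there, except with probability $2e^{-c'x^2}$. The sum of these probabilities over grid points with $x\ge M$ tends to zero as $M\to\infty$, uniformly in $N$.

At the grid point nearest to $\xi_0$ the criterion is $O_P(N^{-1/2})$. This follows from the bound on $\gamma_N$ in Lemma~\ref{means}, and from \eqref{mcd} with $x$ replaced by $lx$, summed over $l$. Comparing the two bounds proves the lemma.
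\end{proof}

The number of grid points within $M/\sqrt N$ of $\xi_0$ is bounded for each $M$. By Lemma~\ref{pilot}, it therefore suffices to analyze Steps 2 and 3 with $\widetilde\xi$ replaced by a deterministic sequence $\xi_N=\xi_0+O(N^{-1/2})$. Let $Q_N$ be the law with root density $\bar g^{\xi_N}$. Under $Q_N$ the residual depends on the covariates only through the cell.

Fix $\delta>0$. By \eqref{mart}, there are $k$ and two filters of order $k$ in the dictionary, written as one $\R^2$-valued filter $\psi$, such that at the true records
\begin{equation}\label{approx}
\E|\psi_k-s_1|^2\le\delta^2,\qquad \E|\psi_{k\wedge m}-s_1^{(m)}|^2\le\delta^2\quad\text{for all }m\ge1.
\end{equation}
For $m\ge k$ the second bound follows from the first by conditioning. Below, $\psi_{ij}$ is evaluated at the binned records $O^{\xi_N}$ and $\psi_{ij}^0$ at the true records.

We need an elementary fact about densities $\varrho_N,\varrho$ and functions $S_N,S$ on a product space.
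\begin{itemize}
\item[(M)] Suppose that $\varrho_N^{1/2}\to\varrho^{1/2}$ and $\varrho_N^{1/2}S_N\to\varrho^{1/2}S$ in $L^2$. Then the same holds for the marginal densities of one factor and the conditional expectations of $S_N$ and $S$ given that factor.
\end{itemize}
Indeed, $\varrho_N$, $\varrho_NS_N$ and $\varrho_NS_N^2$ converge in $L^1$, and so do their marginals. Along subsequences these converge almost everywhere. By Jensen's inequality, the marginal of $\varrho_NS_N^2$ dominates the square of the weighted conditional expectation. Generalized dominated convergence proves (M).

\begin{lemma}\label{score}
Under $Q_N$, $\ N^{-1}\sum_{i,j}|\widehat s_{ij}-\psi_{ij}|^2\le C\delta^2+o_P(1)$, where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
We treat the $u$-component and indicate the changes for the $r$-component. Represent a cell by a point $u$ uniformly distributed on it. Its density $f_N$ is the histogram of $X^\top\theta_N$, which is bounded and tends to $f$ in $L^1$. Let $O_1'$ be the shifted first record, and put
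\[
f_\pm=f_N(u\pm\lambda),\qquad g_\pm=g_\omega(r,[u]\pm\lambda,t),\qquad \varrho_N=\tfrac12(f_+g_+^2+f_-g_-^2).
\]
Then $\varrho_N$ is the density of $(\omega,O_1')$ with respect to $\Pi\otimes F_T\otimes dr\otimes du$. The mean of $\zeta_1$ given the shifted cell is $\mu_N=(f_--f_+)/(f_++f_-)$. Put $T=(\zeta_1-\mu_N)/\lambda$ and $\tilde f=2f_+f_-/(f_++f_-)$, with $0/0=0$. Bayes' formula gives
\[
S_N:=-\E[T\mid\omega,O_1']=\frac{\tilde f\,(g_+^2-g_-^2)}{2\lambda\varrho_N},\qquad
\varrho_N^{1/2}S_N=\frac{\tilde f\,(g_++g_-)}{\varrho_N^{1/2}}\cdot\frac{g_+-g_-}{2\lambda}.
\]
The last factor tends to $\partial_ug$ in $L^2$, because $\lambda\to0$ and $h/\lambda\to0$. Since $\tilde f\le2\min(f_+,f_-)$, the factor before it is at most $4\tilde f^{1/2}\le C$. Along subsequences, that factor tends to $2f^{1/2}$ almost everywhere on $\{g>0\}$. On $\{g=0\}$ we have $\partial_ug=0$ almost everywhere. Therefore
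\begin{equation}\label{root}
\varrho_N^{1/2}\to f^{1/2}g,\qquad \varrho_N^{1/2}S_N\to f^{1/2}g\,s_u\qquad\text{in }L^2 .
\end{equation}
For the $r$-component take $f_\pm=f_N$, $g_\pm=g_\omega(r\pm\lambda,[u],t)$ and $\mu_N=0$. The same computation gives \eqref{root} with $s_r$.

Given $\omega$, the other records are independent of the first, and their root densities converge in $L^2$. So \eqref{root} extends to the joint law of any fixed number of visits. Let $S_{N,m}$ be the conditional mean of $S_N$ given $O_1'$ and the other $m-1$ binned records. It is also the conditional mean of $-T$ given these variables. Write $\psi$ for the relevant component of the filter, evaluated with the shift.
\begin{itemize}
\item For each $m<k$, (M) and \eqref{approx} give $\limsup\E_{Q_N}(\psi_m-S_{N,m})^2\le\delta^2$.
\item For all $m\ge k$, conditioning gives $\E_{Q_N}(\psi_k-S_{N,m})^2\le\E_{Q_N}(\psi_k-S_N)^2$. The right side has limit at most $\delta^2$.
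\end{itemize}
Hence $\|\psi-S\|_N^2\le\delta^2+o(1)$, where $S$ stands for the family $(S_{N,m})$ and $\|\cdot\|_N^2$ is the $Q_N$-mean square averaged over all visits.

It remains to analyze \eqref{LS}. The pairs formed by cell and sign are i.i.d.\ over all visits, so $\E(\bar\zeta_{ij}-\mu_N)^2\le C/(Nh)$. For a filter $\psi'$ among the first $L$, replacing $\bar\zeta_{ij}$ by $\mu_N$ changes $N^{-1}\sum(\psi'^2+2T\psi')$ by $O_P(L\lambda^{-1}N^{-1/6})=o_P(1)$, uniformly in $\psi'$. After this replacement the average has mean $\|\psi'-S\|_N^2-\|S\|_N^2$. Its terms are bounded by $CL^2$ and are independent across subjects, so its variance is at most $CL^4/\nu$. The same variance bound holds for $N^{-1}\sum(\psi'-\psi)^2$.

Since $L^5/\nu\to0$, both averages are uniformly close to their means over the first $L$ filters. For large $N$ these filters include $\psi$. The selected filter $\widehat\psi$ therefore satisfies $\|\widehat\psi-S\|_N^2\le\delta^2+o_P(1)$, and so $N^{-1}\sum(\widehat\psi-\psi)^2\le4\delta^2+o_P(1)$. Uniform continuity lets us remove the shift from the fixed filter $\psi$.
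\end{proof}

\noindent\emph{Completion of the proof.}
Call a random quantity $V_{N,\delta}$ \emph{negligible} if $\lim_{\delta\to0}\limsup_N\Pr(|V_{N,\delta}|>\epsilon)=0$ for every $\epsilon>0$. By Lemma~\ref{lan}, a statistic that is negligible under $Q_N$ is negligible under $P$. Put $M=M_{\theta_N}$ and
\[
\bar A_{ij}=D_{ij}-\E\bigl[D_{ij}\mid[X_{ij}^\top\theta_N]\bigr],\qquad F_N=N^{-1/2}\sum_{i,j}\bar A_{ij}\psi_{ij}.
\]

We first work under $Q_N$. Let $\mathcal G$ be generated by the types, the binned records and the signs. The $\widehat s_{ij}$ are $\mathcal G$-measurable. Given $\mathcal G$, the $\bar A_{ij}$ are independent, bounded and centered. The operator $M$ is an orthogonal projection that annihilates functions of the cell, so $\sum\widehat A_{ij}\widehat s_{ij}=\sum\bar A_{ij}(M\widehat s)_{ij}$. Hence
\begin{equation}\label{split}
\E\Bigl[\Bigl|N^{-1/2}\sum\widehat A_{ij}\widehat s_{ij}-F_N\Bigr|^2\Bigm|\mathcal G\Bigr]
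\le\frac CN\sum|\widehat s_{ij}-\psi_{ij}|^2+\frac CN\sum|\psi_{ij}-(M\psi)_{ij}|^2 .
\end{equation}
The first term on the right is negligible by Lemma~\ref{score}.

The second term equals $CN^{-1}\sum_b|\Psi_b|^2/n_b$, where $n_b$ is the count of cell $b$ and $\Psi_b$ is the sum of the $\psi_{ij}$ over that cell. Write $C_\psi$ for constants that depend on $\psi$. By Chebyshev's inequality, $\Pr(n_b<Np_b/2)\le4/(Np_b)$. So cells with $n_b<Np_b/2$ contribute at most $C_\psi/(Nh)$ in expectation. The other cells contribute at most $CN^{-2}\sum_b\E|\Psi_b|^2/p_b$. Independence of the subjects gives
\[
\E|\Psi_b|^2\le|\E\Psi_b|^2+C_\psi\sum_i(m_ip_b+m_i^2p_b^2).
\]
By Jensen's inequality, the second term in \eqref{split} thus has expectation at most
\[
C\max_{k'\le k}\E_{Q_N}\bigl|\E_{Q_N}[\psi_{k'}\mid\text{cell of the first visit}]\bigr|^2+C_\psi\Bigl(\frac1{Nh}+\frac1\nu\Bigr).
\]
By (M), \eqref{approx} and $\E[s_1^{(k')}\mid U_1]=0$, the limit of this bound is at most $C\delta^2$. We conclude that $N^{-1/2}\sum\widehat A_{ij}\widehat s_{ij}-F_N$ is negligible under $Q_N$, and hence under $P$.

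We now work under $P$. Put $F_N^0=N^{-1/2}\sum A_{ij}\psi_{ij}^0$. Given the types, each term of $F_N-F_N^0$ is independent of all but at most $2k$ of the others. The differences $\bar A_{ij}\psi_{ij}-A_{ij}\psi_{ij}^0$ have at most $k$ distinct laws, and they tend to zero in $L^2$ by Lemma~\ref{means}. So the conditional variance of $F_N-F_N^0$ tends to zero in mean. The conditional mean of $F_N^0$ is zero. Apply \eqref{local} with $\pi_N=1$ to each group of subjects with the same value of $k\wedge m_i$. This gives
\[
F_N=F_N^0-J_N\sqrt N(\xi_N-\xi_0)+o_P(1),\qquad J_N=\sum_i\frac{m_i}N\E\bigl[A_1\psi_{k\wedge m_i}(D_1s_1)^\top\bigr].
\]
Conditioning on $W_1$ and the records replaces $s_1$ by $s_1^{(m_i)}$ in $J_N$. Since $A_1$ is centered given the records, $D_1$ can then be replaced by $A_1$. So $J_N=\bar I_N+O(\delta)$ by \eqref{approx}. Conditioning on the records also gives $\E|F_N^0-\Delta_N|^2\le C\delta^2$. As $\delta$ is arbitrary,
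\begin{equation}\label{linear}
N^{-1/2}\sum\widehat A_{ij}\widehat s_{ij}=\Delta_N-\bar I_N\sqrt N(\xi_N-\xi_0)+o_P(1).
\end{equation}

Next, the $\widehat A_{ij}$ are bounded and $\E|\widehat A_{ij}-\bar A_{ij}|^2\le C/(Nh)$. Combine this with Lemma~\ref{score}, contiguity, the convergence of $\bar A_{ij}\psi_{ij}-A_{ij}\psi_{ij}^0$ and \eqref{approx}. We obtain
\[
N^{-1}\sum\bigl|\widehat A_{ij}\widehat s_{ij}-A_{ij}s_{ij}^{(m_i)}\bigr|^2=o_P(1).
\]
The variables $|s_1^{(m)}|^2$ are uniformly integrable, so \eqref{lln} gives $\widehat I-\bar I_N=o_P(1)$. Inserting this and \eqref{linear} into \eqref{onestep} proves the expansion of $\widehat\xi$.

Finally, fix any $\rho$. By Lemma~\ref{lan} and \eqref{cov}, along subsequences $(\Delta_N,\Delta_N^\rho)$ is asymptotically normal, and both the variance of $\Delta_N$ and the cross-covariance equal $\bar I_N$. Le Cam's third lemma gives the stated limit under $P_{\xi_N}^\rho$. This holds for every sequence $\xi_N=\xi_0+O(N^{-1/2})$, so the maximal risks in Theorem~\ref{bound}(ii) converge to the bound.\qed

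\subsection{Proof of Corollary~\ref{additive}}

In model \eqref{hetero} we have $s_u=-\eta_i'(U)s_r$ and $\E[s_r^2\mid W,t,\omega_i]=\mathcal J_i\sigma_i^{-2}(t)$. So Assumption~\ref{fisher} holds and $As=-s_r\Lambda$, which gives the formula for $I_\infty$.

With a common link, $s_{r,j}^{(m)}$ is the $j$th location score of the joint density of the $m$ errors given the times. It is independent of the covariates. Let $\mathcal F_m$ be the Fisher information matrix of that density. By exchangeability,
\[
I_m=m^{-1}\E[\operatorname{tr}\mathcal F_m]\,\E\Lambda_{11}^{\otimes2},\qquad \E[(\Sigma_m^{-1})_{11}]=m^{-1}\E[\operatorname{tr}\Sigma_m^{-1}].
\]
The Cram\'er--Rao inequality gives $\mathcal F_m\succeq\Sigma_m^{-1}$. Equality holds exactly when the score is affine, that is, when the density is Gaussian.\qed

\subsection{Proof of Theorem~\ref{minimax}}

\emph{Lower bound.} Let $\vt_0$ be an interior point of $\Xi$, and let $\vt_1$ be obtained by adding $\tau$ to its first coordinate. Let $x_{ij}$ be the second coordinate of $X_{ij}$, with $|x_{ij}|\le C_1$, and put $U'_{ij}=X_{ij}^\top\theta_1$. Under the first hypothesis take $\vt=\vt_0$ and $\eta_i(u)=u$. The means are then $U'_{ij}-\tau x_{ij}$.

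Call a visit isolated if no other visit of the same subject has $U'$ within $4C_1\tau$ of its own. Under the second hypothesis take $\vt=\vt_1$ and
\[
\eta_i(u)=u-\tau\sum_{j\text{ isolated}}x_{ij}\Bigl(1-\frac{|u-U'_{ij}|}{2C_1\tau}\Bigr)_+ .
\]
The bumps have disjoint supports and slopes at most $1/2$, so \eqref{FE} holds. The two hypotheses give equal means at isolated visits. At the other visits the means differ by at most $C_1\tau$. A visit fails to be isolated with probability at most $Cm\tau$. So the Kullback--Leibler divergence is at most $Cnm\tau^2\min(1,m\tau)$. For $\tau=2c\,r_{n,m}$ with $c$ small, this is at most $1/2$. Pinsker's inequality and the two-point argument give the lower bound.

\emph{Upper bound.} We may assume that $m\le n$. Otherwise split each subject into groups of $m'=\lfloor(N/2)^{1/2}\rfloor$ visits, discard the remainder, and treat each group as a subject. Model \eqref{FE} still holds. There are $n'\ge N/(2m')\ge m'$ groups, and $(n'm'^2)^{-1/3}\le CN^{-1/2}$.

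Let $m\le n$ and put $\delta=(nm^2)^{-1/3}\le1/m$. Cut the line into cells of length $\delta$, and fix $\vt$ in the grid $\Xi\cap\delta\mathbb Z^{p-1}$. For each subject and each cell that contains at least two of its values $X_{ij}^\top\theta$, pair the first two such visits. Write $\partial$ for the difference within a pair, and define
\[
H(\vt)=\delta^2\sum_{\text{pairs}}\partial Y\;\partial X^- .
\]
Let $\check\vt$ minimize $|H|$ over the grid.

A subject yields at most $Cm^2\delta$ pairs in expectation. At least $c/\delta$ cells meet the central half of the ball on which the density is bounded below. Each of these cells has probability of order $\delta$, so it yields a pair with probability at least $c(m\delta)^2$. The two members of that pair are independent draws from the law of $X$ given the cell. Under this law the covariance matrix of $X^-$ is bounded below. Since $nm^2\delta=\delta^{-2}$, we get
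\[
\delta^2\,\E\,\#\{\text{pairs}\}\le C,\qquad \delta^2\,\E\sum(\partial X^-)^{\otimes2}\succeq c\,\mathrm{Id}.
\]
Subjects are independent and each yields at most $m$ pairs. By Bernstein's inequality applied entrywise, both bounds hold without the expectations, with other constants, except with probability $Ce^{-c\delta^{-2}/m}\le Ce^{-cN^{1/3}}$. The grid has polynomial size in $N$. So the bounds hold at all grid points with probability tending to one. This event depends only on the covariates.

Let $\vt_0$ be the true value. For each pair there is $\kappa\in[1/2,3/2]$ such that
\[
\partial Y=\kappa\bigl\{\partial X^\top\theta-(\vt-\vt_0)^\top\partial X^-\bigr\}+\partial\varepsilon,\qquad |\partial X^\top\theta|\le\delta .
\]
On the event above, it follows that
\[
H(\vt)=-V(\vt)(\vt-\vt_0)+O(\delta)+\mathcal E(\vt),\qquad c\,\mathrm{Id}\preceq V(\vt)\preceq C\,\mathrm{Id}.
\]
The pairs are disjoint, so given the covariates $\mathcal E(\vt)$ is centered Gaussian with covariance at most $C\delta^2\mathrm{Id}$. At the grid point nearest to $\vt_0$ we have $|H|=O_P(\delta)$. At a grid point at distance $x\delta$ from $\vt_0$ we have $|H|\ge(cx/2-C)\delta$, except with probability $Ce^{-c'x^2}$. Summing over the grid gives $\check\vt-\vt_0=O_P(\delta)$. No constant depends on $\vt_0$ or on the links.\qed

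\begin{thebibliography}{99}
\bibitem{} Bickel, P. J. (1982). On adaptive estimation. \emph{Ann. Statist.} \textbf{10} 647--671.
\bibitem{} Cai, Q. and Wang, S. (2019). Efficient estimation in partially linear single-index models for longitudinal data. \emph{Scand. J. Stat.} \textbf{46} 116--141.
\bibitem{} Carroll, R. J., Fan, J., Gijbels, I. and Wand, M. P. (1997). Generalized partially linear single-index models. \emph{J. Amer. Statist. Assoc.} \textbf{92} 477--489.
\bibitem{} Chen, J., Gao, J. and Li, D. (2013). Estimation in single-index panel data models with heterogeneous link functions. \emph{Econometric Rev.} \textbf{32} 928--955.
\bibitem{} Chen, J., Li, D., Liang, H. and Wang, S. (2015). Semiparametric GEE analysis in partially linear single-index models for longitudinal data. \emph{Ann. Statist.} \textbf{43} 1682--1715.
\bibitem{} Cheng, G., Zhou, L. and Huang, J. Z. (2014). Efficient semiparametric estimation in generalized partially linear additive models for longitudinal/clustered data. \emph{Bernoulli} \textbf{20} 141--163.
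\bibitem{} Feng, O. Y., Kao, Y.-C., Xu, M. and Samworth, R. J. (2024). Optimal convex $M$-estimation via score matching. arXiv:2403.16688.
\bibitem{} Hahn, J. and Newey, W. (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} \textbf{72} 1295--1319.
\bibitem{} Hyv\"arinen, A. (2005). Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.} \textbf{6} 695--709.
\bibitem{} Kiefer, J. and Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. \emph{Ann. Math. Statist.} \textbf{27} 887--906.
\bibitem{} Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} \textbf{16} 483--520.
\bibitem{} Lian, H., Qiao, X. and Zhang, W. (2021). Homogeneity pursuit in single index models based panel data analysis. \emph{J. Bus. Econom. Statist.} \textbf{39} 386--401.
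\bibitem{} Lin, X. and Carroll, R. J. (2006). Semiparametric estimation in general repeated measures problems. \emph{J. R. Stat. Soc. Ser. B} \textbf{68} 69--88.
\bibitem{} Ma, Y. and Zhu, L. (2012). A semiparametric approach to dimension reduction. \emph{J. Amer. Statist. Assoc.} \textbf{107} 168--179.
\bibitem{} Ma, Y. and Zhu, L. (2013). Efficient estimation in sufficient dimension reduction. \emph{Ann. Statist.} \textbf{41} 250--268.
\bibitem{} McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics} 148--188. Cambridge Univ. Press.
\bibitem{} Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} \textbf{16} 1--32.
\bibitem{} Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} \textbf{3} 267--284.
\bibitem{} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
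\bibitem{} Vincent, P. (2011). A connection between score matching and denoising autoencoders. \emph{Neural Comput.} \textbf{23} 1661--1674.
\bibitem{} Wang, N., Carroll, R. J. and Lin, X. (2005). Efficient semiparametric marginal estimation for longitudinal/clustered data. \emph{J. Amer. Statist. Assoc.} \textbf{100} 147--157.
\bibitem{} Xu, J., Jia, Y., Chen, Y. and Chen, X. (2026). Finite-smoothing efficiency and inference in single-index models. arXiv:2611.22384.
\bibitem{} Yatchew, A. (1997). An elementary estimator of the partial linear model. \emph{Econom. Lett.} \textbf{57} 135--143.
\end{thebibliography}

\end{document}
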